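\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\spr}{\mathrm{r}}
\newcommand{\sper}{\sigma_{\mathrm{per}}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
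\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclicity under asymptotic positivity]{Cyclicity under asymptotic positivity: the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrick has recently shown that positive operators on complex Banach lattices have cyclic peripheral spectrum. We show that positivity is needed only asymptotically, and we determine the rate. An operator of spectral radius one has cyclic peripheral spectrum as soon as its powers are positive up to an exponentially small error. No growth condition is imposed. For every non-increasing error bound that is not exponential the conclusion fails on $\ell^2$, and then each closed conjugation-invariant subset of the unit circle containing $1$ occurs as a peripheral spectrum. Slower rates suffice when the powers grow correspondingly slowly, which gives a common extension of the theorems of Dobrick and Gl\"uck. We also treat $C_0$-semigroups.
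\end{abstract}

\maketitle

\section{Introduction}

A subset of the unit circle is \emph{cyclic} if it contains all integer powers of its elements. For more than fifty years it was unknown whether a positive operator of spectral radius one on a Banach lattice must have cyclic peripheral spectrum. Lotz \cite{Lotz} and Krieger \cite{Krieger} proved this under growth conditions on the resolvent, and many variants followed (see \cite{Glueck2018} for an account). Dobrick \cite[Theorem~1.2]{Dobrick} has now removed all such conditions. The only hypothesis left is positivity, and we ask how far it can be relaxed.

For a bounded operator $T$ on a complex Banach lattice $E$, put
\[
 \nu(T) \coloneqq \sup\{\dist(Tx,E_+) : x\in E_+,\ \norm x\le 1\}.
\]
Thus $T$ is positive precisely if $\nu(T)=0$. An operator with $\spr(T)=1$ is called \emph{uniformly asymptotically positive} if $\nu(T^n)\to0$. This notion was introduced for semigroups by Daners, Gl\"uck and Kennedy \cite{DGK} and for operators by Gl\"uck \cite{Glueck2017}. Gl\"uck proved that such an operator has cyclic peripheral spectrum if it is power bounded \cite[Theorem~7.1]{Glueck2017}. One theorem thus needs exact positivity, and the other needs bounded powers.

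\begin{problem}
Let $\spr(T)=1$ and $\nu(T^n)\to0$. Is $\sper(T)$ cyclic? If not, which rates of convergence guarantee that it is?
\end{problem}

We answer both questions. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ be a bounded operator on a complex Banach lattice such that
\[
 \limsup_{n\to\infty}\nu(T^n)^{1/n}<\spr(T)=1.
\]
Then $\lambda^k\in\sigma(T)$ for all $\lambda\in\sper(T)$ and $k\in\Z$.
\end{theorem}

This covers positive operators, and operators whose powers are positive from some index on. In general, however, no power of $T$ has to be positive, or even real. The exponential rate is exactly what is needed.

\begin{theorem}\label{thm:sharp}
Let $(\eps_n)$ be a non-increasing sequence of positive numbers with $\limsup_n\eps_n^{1/n}=1$. Let $\Gamma\subseteq\bbT$ be closed and invariant under complex conjugation, with $1\in\Gamma$. Then there is a real operator $T$ on $\ell^2$ such that
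\[
 \spr(T)=1,\qquad \sper(T)=\Gamma,\qquad \nu(T^n)\le\eps_n\quad\text{for all }n\in\N .
\]
\end{theorem}

Hence \emph{a non-increasing bound for $\nu(T^n)$ forces cyclicity if and only if it decays at least exponentially}. In particular, power boundedness cannot simply be deleted from Gl\"uck's theorem. It can be traded against the rate of convergence, though. Call a function $\psi\colon[0,\infty)\to[0,\infty)$ a \emph{gauge} if it is concave and unbounded. We deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:gauge}
Let $T$ be a bounded operator on a complex Banach lattice with $\spr(T)=1$. Suppose that, for some gauge $\psi$ and some $q>1$,
\[
 \norm{T^n}=O(\ue^{\psi(n)})\qquad\text{and}\qquad \nu(T^n)=O(\ue^{-q\psi(n)}).
\]
Then $\sper(T)$ is cyclic.
\end{theorem}

A slowly increasing gauge gives back Gl\"uck's theorem. A logarithmic gauge shows that $\norm{T^n}=O(n^a)$ and $\nu(T^n)=O(n^{-b})$ suffice whenever $b>a>0$. We do not know whether the range $q>1$ is optimal.

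Dobrick's proof compares $T$ with positive minorants of the same spectral radius, by means of ultrapowers, torsion operators and Vesentini's theorem. In our setting, a small negative part is amplified by the later powers of $T$, so we need an argument that keeps track of errors. If $\lambda^k\notin\sigma(T)$, a trigonometric inequality shows that certain averages of the operators $\overline\lambda^{\,m}T^m$ are dominated, up to a small error, by $\kappa$ times the same averages of $T^m$, where $\kappa<1$. The main step turns this fixed gain into a gap between spectral radii. The proof does not use \cite{Dobrick} or any of the three tools just mentioned.

Two ingredients are borrowed. The map $z\mapsto(1+z)/2$ singles out a point of the unit circle, as in \cite[Proposition~2.2]{Dobrick}. Raising the phase of a vector to the $k$-th power is a classical device of Perron--Frobenius theory (see \cite[Section~C-III.2]{Nagel}).

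\subsection*{Notation}
The open unit disc and the unit circle are $\bbD$ and $\bbT$. For $T\in\calL(E)$, the symbols $\sigma(T)$, $\spr(T)$ and $\sper(T)=\sigma(T)\cap\spr(T)\bbT$ stand for the spectrum, the spectral radius and the peripheral spectrum. One has $\dist(x,E_+)=\norm{x-(\re x)^+}$ for $x\in E$ \cite[Proposition~3.3]{Glueck2017}. By Kakutani's theorem, the principal ideal generated by $0\ne u\in E_+$ is lattice isomorphic to a space $C(K)$, with $u$ corresponding to the constant function $1$ \cite[Section~II.7]{Schaefer}.

\subsection*{Organisation of the article}
Section~\ref{sec:domination} contains the domination theorem, and Section~\ref{sec:cyclicity} derives Theorems~\ref{thm:gauge} and~\ref{thm:main} from it. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}, with one auxiliary construction postponed to Appendix~\ref{app:nilpotent}. Appendix~\ref{app:semigroups} carries Theorem~\ref{thm:main} over to $C_0$-semigroups.

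\section{Spectral gaps under strict asymptotic domination}\label{sec:domination}

Let $E$ be a complex Banach lattice. For $A,B\in\calL(E)$ and $\alpha\ge0$, we measure the failure of $\alpha B$ to dominate $A$ by
\[
 \Delta_\alpha(A,B)\coloneqq\sup\bigl\{\norm{(\abs{Ay}-\alpha\re Bx)^+} : \abs y\le x,\ \norm x\le1\bigr\}.
\]
The definition gives
\begin{equation}\label{eq:delta}
 \norm A-\alpha\norm B\le\Delta_\alpha(A,B)\le\norm A+\alpha\norm B .
\end{equation}
When $A$ and $B$ are squared, these quantities obey a convolution inequality.

\begin{lemma}\label{lem:square}
Let $0<\tau<1$ and $c\coloneqq(\tau^2-\tau^3)^{-1}$. Put $a_i\coloneqq\Delta_{\tau^{i+3}}(A,B)$ for $i\ge0$. Then, for each integer $j\ge0$,
\[
 \Delta_{\tau^{j+3}}(A^2,B^2)\le c\sum_{i=0}^j a_ia_{j-i}+2c\,(\norm A+\norm B)(a_0+\nu(B)).
\]
\end{lemma}

\begin{proof}
Let $\abs y\le x$ and $\norm x\le1$. Set $w\coloneqq Ay$ and $v\coloneqq(\re Bx)^+$. Then
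\[
 \norm v\le\norm B,\qquad \norm{Bx-v}\le\nu(B),\qquad \norm{(\abs w-\tau^{i+3}v)^+}\le a_i\quad(i\ge0).
\]
We split $w$ and $v$ according to the size of $\abs w/v$. If $\abs w+v=0$, take all the pieces below to be zero. Otherwise, identify the ideal generated by $\abs w+v$ with $C(K)$. Since $\abs w+v=1$, the open sets
\begin{gather*}
 \Omega_*\coloneqq\{\abs w>\tau v\},\qquad \Omega_j\coloneqq\{\abs w<\tau^jv\},\\
 \Omega_i\coloneqq\{\tau^{i+2}v<\abs w<\tau^iv\}\quad(0\le i<j)
\end{gather*}
cover $K$. Multiplying $w$ and $v$ by a subordinate partition of unity, we obtain
\[
 w=w_*+\sum_{i=0}^jw_i,\qquad v=v_*+\sum_{i=0}^jv_i,\qquad \abs{w_i}\le\tau^iv_i\quad(0\le i\le j).
\]
For $i<j$ one has $\tau^iv\le c(\abs w-\tau^{i+3}v)$ on $\Omega_i$. On $\Omega_*$, both $\abs w$ and $v$ are at most $c(\abs w-\tau^3v)$. Consequently,
\begin{equation}\label{eq:pieces}
 \norm{\tau^iv_i}\le ca_i\quad(i<j),\qquad \norm{\tau^jv_j}\le\norm B,\qquad \norm{w_*},\norm{v_*}\le ca_0 .
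\end{equation}
Since $A^2y=Aw$ and $B^2x=Bv+B(Bx-v)$, we have
\begin{align*}
 (\abs{A^2y}-\tau^{j+3}\re B^2x)^+
 &\le\abs{B(Bx-v)}+\abs{Aw_*}+\abs{Bv_*}\\
 &\quad+\sum_{i=0}^j\bigl(\abs{Aw_i}-\tau^{j-i+3}\re B(\tau^iv_i)\bigr)^+ .
\end{align*}
The $i$-th term of the sum has norm at most $a_{j-i}\norm{\tau^iv_i}$. The assertion now follows from \eqref{eq:pieces} and $c\ge1$.
\end{proof}

A gauge $\psi$ is non-decreasing and satisfies $\psi(st)\le s\psi(t)$ for $s\ge1$. We call it \emph{sublinear} if $\psi(t)/t\to0$ as $t\to\infty$.

\begin{theorem}\label{thm:domination}
Let $A,B\in\calL(E)$, $0<\kappa<1$ and $q>1$, and let $\psi$ be a sublinear gauge. Suppose that
\[
 \norm{A^n}+\norm{B^n}=O(\ue^{\psi(n)}),\qquad \Delta_\kappa(A^n,B^n)+\nu(B^n)=O(\ue^{-q\psi(n)}).
\]
Then $\spr(A)<1$.
\end{theorem}

\begin{proof}
Let $\tau\coloneqq\kappa^{1/3}$, let $c$ be as in Lemma~\ref{lem:square}, and fix $0<\delta<(q-1)/2$. For integers $m,i\ge0$ and real $t\ge0$, define
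\begin{gather*}
 \psi_m\coloneqq\psi(2^m),\qquad a_{m,i}\coloneqq\Delta_{\tau^{i+3}}(A^{2^m},B^{2^m}),\\
 g_m(t)\coloneqq2c\sum_{i=0}^\infty a_{m,i}\,\tau^{\delta i/4}\ue^{-it}.
\end{gather*}
By \eqref{eq:delta}, the series converges and $g_m(0)=O(\ue^{\psi_m})$. By H\"older's inequality, $g_m$ is logarithmically convex. Lemma~\ref{lem:square} gives $g_{m+1}(t)\le\frac12g_m(t)^2+O(\ue^{-(q-1)\psi_m})$, uniformly in $t$. As $\psi_m\to\infty$, there is $m_0$ such that $\psi_{m_0}>0$ and
\begin{equation}\label{eq:recursion}
 g_{m+1}(t)\le\tfrac12g_m(t)^2+\tfrac12\ue^{-2\delta\psi_m},\qquad
 g_m(0)\le\ue^{2\psi_m},\qquad 2ca_{m,0}<\ue^{-\delta\psi_m}
\end{equation}
for all $m\ge m_0$ and $t\ge0$.

We claim that there are numbers $t_m\ge0$ with $t_m\to0$ and
\begin{equation}\label{eq:claim}
 g_m(t_m)\le\ue^{-\delta\psi_m}\qquad(m\ge m_0).
\end{equation}
Since $g_{m_0}(t)\to2ca_{m_0,0}$ as $t\to\infty$, a suitable $t_{m_0}$ exists. Suppose that $t_m$ has been found, and set
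\[
 r_m\coloneqq\frac{2\psi_m}{\psi_{m+1}}\ge1,\qquad \beta\coloneqq\frac{\delta}{2+\delta},\qquad s\coloneqq r_m^{-\beta},\qquad t_{m+1}\coloneqq st_m .
\]
By \eqref{eq:recursion}, $g_{m+1}(t_m)\le\ue^{-2\delta\psi_m}=\ue^{-\delta r_m\psi_{m+1}}$. Logarithmic convexity therefore yields
\[
 g_{m+1}(t_{m+1})\le g_{m+1}(t_m)^s\,g_{m+1}(0)^{1-s}\le\exp\bigl((2-s(2+\delta r_m))\psi_{m+1}\bigr).
\]
Now $(2+\delta r_m)/(2+\delta)=1-\beta+\beta r_m\ge r_m^\beta$, so $s(2+\delta r_m)\ge2+\delta$. This gives \eqref{eq:claim} for $m+1$. Moreover, $t_m$ is a constant multiple of $(2^{-m}\psi_m)^\beta$, which tends to $0$ by sublinearity. The claim is proved.

For large $m$ we have $\ue^{-t_m}\ge\tau^{\delta/12}$, and so \eqref{eq:claim} implies $a_{m,i}\le\tau^{-\delta i/3}\ue^{-\delta\psi_m}$ for every $i$. Choose $i$ with $\tau\ue^{-2\psi_m}<\tau^i\le\ue^{-2\psi_m}$. By \eqref{eq:delta},
\[
 \norm{A^{2^m}}\le a_{m,i}+\tau^i\norm{B^{2^m}}\le\tau^{-\delta/3}\ue^{-\delta\psi_m/3}+O(\ue^{-\psi_m}).
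\]
The right-hand side tends to $0$, whence $\spr(A)<1$.
\end{proof}

\begin{remark}\label{rem:gauge}
If $M_n\ge0$ and $\limsup_nM_n^{1/n}\le1$, then $M_n\le\ue^{\psi_0(n)}$ for some sublinear gauge $\psi_0$. Indeed, for each $\eps>0$ choose $C_\eps\ge0$ with $M_n\le\ue^{C_\eps+\eps n}$ for all $n$, and take $\psi_0(t)\coloneqq\sqrt t+\inf_{\eps>0}(C_\eps+\eps t)$.
\end{remark}

\section{Averaged powers and cyclicity}\label{sec:cyclicity}

We next show how a missing power of a spectral value produces strict domination. The lemma is stated for general averages, so that it also applies to semigroups.

\begin{lemma}\label{lem:average}
For each $k\in\Z$ there are $\kappa\in(0,1)$ and $C>0$ with the following property. Let $(T_t)$ be a strongly continuous family in $\calL(E)$, indexed by $\N$ or $[0,\infty)$. On the index set, let $P$ be a Borel probability measure, $\chi$ a continuous $\bbT$-valued function, and $b$ an integrable function with $\nu(T_t)\le b(t)$. Suppose that $S_0,S_1,S_k\in\calL(E)$ satisfy
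\[
 \langle x',S_jx\rangle=\int\chi(t)^j\langle x',T_tx\rangle\,dP(t)\qquad(x\in E,\ x'\in E',\ j\in\{0,1,k\}),
\]
with absolutely convergent integrals. Then, with $\eta\coloneqq\int b\,dP$,
\[
 \nu(S_0)\le2\eta\qquad\text{and}\qquad\Delta_\kappa(S_1,S_0)\le C(\norm{S_k}+\eta).
\]
\end{lemma}

\begin{proof}
For real $f\in E$, the norm of $f^-$ is the supremum of $-\langle x',f\rangle$ over all positive $x'$ with $\norm{x'}\le1$. For $x\ge0$, testing with positive and with real functionals shows that $(\re S_0x)^-$ and $\im S_0x$ have norm at most $\eta\norm x$. Thus $\nu(S_0)\le2\eta$.

For any $T\in\calL(E)$ and $h\in E$ we have
\[
 \re Th=\re T(\re h)-\im T((\im h)^+)+\im T((\im h)^-),
\]
and hence
\begin{equation}\label{eq:realpart}
 \norm{(\re Th)^-}\le3\nu(T)\norm h\qquad\text{if }\re h\ge0 .
\end{equation}
Put $a\coloneqq1/(k^2+2)$. Since $1-\cos k\theta\le k^2(1-\cos\theta)$,
\begin{equation}\label{eq:cos}
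 \re z\le1-a+a\re z^k\qquad(z\in\bbT).
\end{equation}

Let $\abs y\le x$ and $\norm x\le1$. If $y\neq0$, then $y$ is a unimodular function in the representation of the ideal generated by $\abs y$, and we let $y_k$ be its $k$-th power. If $y=0$, let $y_k=0$. In both cases $\abs{y_k}=\abs y$. By \eqref{eq:cos}, the vectors
\[
 h_z\coloneqq(1-a)x+az^ky_k-zy\qquad(z\in\bbT)
\]
satisfy $\re h_z\ge0$ and $\norm{h_z}\le2$. Apply \eqref{eq:realpart} to $T_t$ and $h_{z\chi(t)}$, test with a positive functional, and integrate. It follows that
\[
 f_z\coloneqq\re\bigl((1-a)S_0x+az^kS_ky_k-zS_1y\bigr)
\]
satisfies $\norm{f_z^-}\le6\eta$.

Choose $N\ge3$ with $\gamma\coloneqq\cos(\pi/N)>1-a$. Then $\gamma\abs w\le\sup_{z^N=1}\re(zw)$ for all $w\in E$. Therefore
\[
 \gamma\abs{S_1y}\le(1-a)\re S_0x+\abs{S_ky_k}+\sum_{z^N=1}f_z^- .
\]
This proves the lemma with $\kappa=(1-a)/\gamma$ and $C=6N/\gamma$.
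\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Let $\psi_0$ be the gauge from Remark~\ref{rem:gauge} for $M_n=\norm{T^n}$. The hypotheses remain true for the gauge $\min\{\psi,\psi_0\}$, so we may assume that $\psi$ is sublinear. Choose $N\in\N$ with $q_1\coloneqq qN/(N+1)>1$, and put $\psi_1(t)\coloneqq\frac{N+1}{N}\psi(Nt)$. This is a sublinear gauge, and
\begin{equation}\label{eq:window}
 \psi(m)\le\psi_1(n),\qquad q\psi(m)\ge q_1\psi_1(n)\qquad\text{for }Nn\le m\le(N+1)n .
\end{equation}

Let $\lambda\in\bbT$ and $k\in\Z$, and suppose that $\lambda^k\notin\sigma(T)$. We show that $\lambda\notin\sigma(T)$. Define
\[
 p(z)\coloneqq z^N\,\frac{1+z}2,\qquad S_j\coloneqq p(\lambda^{-j}T)\quad(j\in\Z).
\]
Since $p(1)=1$ and $\abs p<1$ on $\overline\bbD\setminus\{1\}$, we have $\spr(S_j)<1$ if and only if $\lambda^j\notin\sigma(T)$. In particular, $\norm{S_k^n}$ decays exponentially.

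The coefficients of $p^n$ form a probability measure $P_n$ on $\{Nn,\dots,(N+1)n\}$, and $S_j^n=\sum_mP_n(\{m\})\lambda^{-jm}T^m$. Hence \eqref{eq:window}, Lemma~\ref{lem:average} and the sublinearity of $\psi_1$ give
\[
 \norm{S_1^n}+\norm{S_0^n}=O(\ue^{\psi_1(n)}),\qquad
 \Delta_\kappa(S_1^n,S_0^n)+\nu(S_0^n)=O(\ue^{-q_1\psi_1(n)}),
\]
where $\kappa<1$ depends only on $k$. Theorem~\ref{thm:domination} yields $\spr(S_1)<1$, that is, $\lambda\notin\sigma(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is $\omega>0$ with $\nu(T^n)=O(\ue^{-2\omega n})$. Also $\norm{T^n}=O(\ue^{\omega n})$, because $\spr(T)=1$. Apply Theorem~\ref{thm:gauge} with $\psi(t)=\omega t$ and $q=2$.
\end{proof}

\begin{remark}
For $k\in\{0,-1\}$, inequality \eqref{eq:cos} holds with $a=1$, so Lemma~\ref{lem:average} holds with $\kappa=0$. If $\spr(T)=1$ and merely $\nu(T^n)\to0$, we thus get $\norm{S_1^n}\le C\norm{S_k^n}+o(1)$ for these two values of $k$. It follows that $\sper(T)$ is invariant under conjugation and contains $1$; the latter fact is \cite[Theorem~4.1]{Glueck2017}. So, when $\eps_n\to0$, Theorem~\ref{thm:sharp} lists all possible peripheral spectra.
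\end{remark}

The uniformity in $x$ that is built into $\nu$ is essential. The following example also answers the question on individually eventually positive operators in \cite[Remark~7.3(b)]{Glueck2017}.

\begin{example}
On the space of convergent sequences, let $\varphi(x)\coloneqq\sum_{j\ge1}2^{-j}x_j$. Identify $\ker\varphi$ with $c_0$ via $x\mapsto x-(\lim x)\mathbf 1$. Let $T$ fix $\mathbf 1$ and act on $\ker\varphi$ as the direct sum of the matrices $(1-\frac1j)\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $j\in\N$. Then $T$ is real and $T^nx\to\varphi(x)\mathbf 1$ in norm for every $x$. Hence $T$ is power bounded, and for each $x\ge0$ one has $T^nx\ge0$ for all large $n$. Nevertheless, $\sper(T)=\{1,\ui,-\ui\}$.
\end{example}

\section{Optimality of the exponential rate}\label{sec:sharp}

Here and in Appendix~\ref{app:nilpotent}, all spaces are $\ell^2$-spaces over countable sets, and so are their Hilbert sums and tensor products. An operator is positive if its matrix entries are non-negative. Operators on coordinate subspaces are extended by zero. For a real vector $\varphi$, the corresponding functional is written $\varphi^*$.

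Let $\mu(X)$ be the distance, in operator norm, from $X$ to the positive operators. Then $\nu(X)\le\mu(X)$. The function $\mu$ is positively homogeneous and subadditive, also along strongly convergent series, and $\mu(P\otimes X)\le\norm P\mu(X)$ for $P\ge0$.

We shall construct an operator $B$ with $\spr(B)\le1$ and a positive operator $D$ with $\spr(D)=1$ such that $B^n-2D^n$ is almost positive for all large $n$. The factor $2$ leaves room to add arbitrary rotations. The first tool is a biorthogonal system of almost positive vectors which all overlap in one coordinate.

\begin{lemma}\label{lem:vectors}
Let $J$ be the $\ell^2$-space with standard basis $e,u_1,v_1,u_2,v_2,\dots$. Let $K_0=0$, $K_1\ge1$ and $K_{a+1}\ge2K_a$ for $a\ge1$. For $a\ge0$, put
\[
 \xi_a\coloneqq e+K_au_a-\sum_{b>a}K_b^{-1}v_b,\qquad
 \varphi_a\coloneqq e+K_av_a-\sum_{b>a}K_b^{-1}u_b,
\]
where the middle terms are omitted for $a=0$. Then $\varphi_a^*\xi_a=1$, and $\varphi_b^*\xi_a=0$ for $b\ne a$. Moreover,
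\[
 \xi_a^+,\varphi_a^+\ge e,\qquad \norm{\xi_a^-},\norm{\varphi_a^-}\le2/K_{a+1},\qquad \norm{\xi_a},\norm{\varphi_a}\le2\max\{1,K_a\}.
\]
\end{lemma}

\begin{proof}
The coordinate $e$ contributes $1$ to $\varphi_b^*\xi_a$. The only other contribution is $-1$, from $u_a$ if $a>b$ and from $v_b$ if $b>a$. The estimates follow from $\sum_{b>a}K_b^{-2}\le\frac43K_{a+1}^{-2}$.
\end{proof}

The second tool spreads a large operator over many steps. Given $X\colon G\to F$, $Y\colon F\to G$, an integer $n\ge2$ and $\rho\ge1$, the \emph{delay line} $L=L(X,Y,n,\rho)$ is the operator on $F\oplus G^{n-1}$ defined by
\[
 L(f,g_1,\dots,g_{n-1})\coloneqq\rho\,(\rho^{-n/2}Xg_{n-1},\ \rho^{-n/2}Yf,\ g_1,\dots,g_{n-2}).
\]
When several delay lines are \emph{attached} to one space $F$, each has its own copy of $G^{n-1}$.

\begin{lemma}\label{lem:lines}
Let $L=L(X,Y,n,\rho)$.
\begin{enumerate}[\upshape(i)]
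\item $L$ is the sum of an operator on $G^{n-1}$ of norm at most $\rho$ and a remainder of norm at most $\rho^{1-n/2}(\norm X+\norm Y)$.
\item If $L'=L(X',Y',n',\rho')$ is another line attached to $F$ and $Y'X=0$, then $L'L=0$.
\item If $YX=0$, then $L^n=XY$, $L^{n+1}=0$, and $\mu(L^m)\le\rho^{n/2}(\mu(X)+\mu(Y))$ for $1\le m<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (i) and (ii) are read off from the definition. If $YX=0$, induction gives
\[
 L^m(f,g_1,\dots,g_{n-1})=\rho^m(\rho^{-n/2}Xg_{n-m},\underbrace{0,\dots,0}_{m-1},\rho^{-n/2}Yf,g_1,\dots,g_{n-1-m})
\]
for $1\le m<n$, which implies (iii).
\end{proof}

Let $H\coloneqq\ell^2(\Z)\oplus\ell^2(\N)$, and let $U$ be the bilateral shift on the first summand. The next proposition is proved in Appendix~\ref{app:nilpotent}.

\begin{proposition}\label{prop:nilpotent}
There are constants $M\ge2$ and $h_0\in\N$ such that, for all integers $h\ge h_0$ and $l\ge1$, there is a real operator $V$ on $H$ with
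\begin{gather*}
 \norm V\le M^{1/l},\qquad V^{6lh}=0,\qquad \mu(V^n)\le M2^{-h}\quad(n\ge1),\\
 \mu(V^n-M^{-1}U^n)\le M2^{-h}\quad(1\le n\le lh).
\end{gather*}
\end{proposition}

We combine infinitely many of these operators. Each takes care of one range of exponents, and Lemma~\ref{lem:vectors} keeps them from interacting.

\begin{proposition}\label{prop:double}
Let $(\eps_n)$ be as in Theorem~\ref{thm:sharp}. On some $\ell^2$-space there are a real operator $B$ with $\spr(B)\le1$ and a positive normal operator $D$ with $\sigma(D)=\bbT\cup\{0\}$ such that, for some $n_1\in\N$,
\[
 \mu(B^n-2D^n)\le\eps_n\qquad(n\ge n_1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Parameters.} Put $s(n)\coloneqq(3Mn)^{1/n}$, so that $s(n)\to1$. Let $K_1\coloneqq1$, and choose $n_1\ge2$ with $s(n_1)^6\le\sqrt2$. Suppose that $K_a$ and $n_a$ have been chosen, with $s(n_a)^{6a}\le\sqrt2$. Define
\[
 \rho_a\coloneqq(2^an_aK_a)^{2/n_a},\qquad R_a\coloneqq\sum_{n=n_a}^{2n_a-1}L(2M,1,n,\rho_a),
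\]
where $F=G=\C$. The graph of the non-negative matrix $R_a$ consists of cycles through the vertex $F$. There is one cycle of each length $n_a,\dots,2n_a-1$, and each has weight $2M$. Every $n\ge n_a$ is a sum of such lengths. Therefore the diagonal entry of $R_a^n$ at $F$ satisfies
\begin{equation}\label{eq:diagonal}
 (R_a^n)_{FF}\ge2M\qquad(n\ge n_a).
\end{equation}
A non-zero eigenvalue $z$ of $R_a$ solves $2M\sum_{n=n_a}^{2n_a-1}z^{-n}=1$, so $\abs z<s(n_a)$. Thus there is $c_a$ with
\begin{equation}\label{eq:Ra}
 \norm{R_a^n}\le c_as(n_a)^n\le c_a2^{n/(12a)}\qquad(n\ge1).
\end{equation}
Now choose an integer $h_a\ge h_0$ such that the numbers
\[
 n_{a+1}\coloneqq ah_a,\qquad K_{a+1}\coloneqq(2M^6)^{h_a}
\]
satisfy $n_{a+1}\ge2n_a$, $K_{a+1}\ge2K_a$ and $s(n_{a+1})^{6(a+1)}\le\sqrt2$, and such that
\begin{equation}\label{eq:choice}
 12MK_a^2c_a2^{-h_a/2}\le2^{-a}\eps_{6ah_a}.
\end{equation}
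The first three conditions hold for all large $h_a$. Since $(\eps_n)$ is non-increasing, our hypothesis implies $\limsup_h\eps_{6ah}^{1/h}=1$. Hence \eqref{eq:choice} holds for arbitrarily large $h_a$, and the recursion can be continued. Note that $\rho_a\to1$, because $n_a\ge2^a$ and $(\log K_{a+1})/n_{a+1}=\log(2M^6)/a$.

\emph{Step 2: The operators.} Take the vectors of Lemma~\ref{lem:vectors} for the sequence $(K_a)$, and let $V_a$ be given by Proposition~\ref{prop:nilpotent} for $l=a$ and $h=h_a$. With $G=\C$ and all lines attached to $F=J$, define
\[
 P_a\coloneqq\sum_{n=n_a}^{2n_a-1}L(2M\xi_a,\varphi_a^*,n,\rho_a),\qquad
 B\coloneqq\sum_{a\ge1}P_a\otimes V_a,\qquad D\coloneqq ee^*\otimes U .
\]
The operator $D$ has the required properties. By Lemma~\ref{lem:lines}(i), $P_a$ is the sum of an operator of norm at most $\rho_a$ on the coordinates of its own lines and a remainder of norm at most $6M\rho_a2^{-a}$. Put $\theta_a\coloneqq\rho_aM^{1/a}$, so that $\theta_a\to1$. Then the series for $B$ converges strongly, and
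\begin{equation}\label{eq:tail}
 \norm[\Big]{\sum_{a\ge b}P_a\otimes V_a}\le\sup_{a\ge b}\theta_a+6M\sum_{a\ge b}\theta_a2^{-a}\longrightarrow1\qquad(b\to\infty).
\end{equation}
Lemma~\ref{lem:lines}(ii) gives $P_aP_b=0$ for $a\ne b$, so that
\begin{equation}\label{eq:powers}
 B^n=\sum_{a\ge1}P_a^n\otimes V_a^n\qquad(n\ge1).
\end{equation}
Each $V_a$ is nilpotent. For fixed $b$, the high powers of $B$ therefore coincide with those of the tail in \eqref{eq:tail}. Thus $\spr(B)\le1$.

\emph{Step 3: Almost positivity.} Let $\Xi_a\coloneqq\xi_a\oplus I$ and $\Phi_a\coloneqq\varphi_a^*\oplus I$, where $I$ acts on the coordinates of the lines of $P_a$. Then $P_a=\Xi_aR_a\Phi_a$ and $\Phi_a\Xi_a$ is the identity, so $P_a^n=\Xi_aR_a^n\Phi_a$. Replacing $\xi_a$ and $\varphi_a$ by their positive parts in this formula yields a positive operator $Q_{a,n}$ with
\[
 \norm{Q_{a,n}}\le4K_a^2\norm{R_a^n},\qquad \norm{P_a^n-Q_{a,n}}\le8K_aK_{a+1}^{-1}\norm{R_a^n}.
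\]
For $1\le n\le6ah_a$ we have $\norm{V_a^n}\le M^{6h_a}=2^{-h_a}K_{a+1}$. Hence \eqref{eq:Ra} and \eqref{eq:choice} give
\begin{align*}
 \mu(P_a^n\otimes V_a^n)&\le\norm{P_a^n-Q_{a,n}}\norm{V_a^n}+\norm{Q_{a,n}}\,\mu(V_a^n)\\
 &\le12MK_a^2c_a2^{-h_a/2}\le2^{-a}\eps_n .
\end{align*}
For $n>6ah_a$ the left-hand side vanishes.

Finally, let $n\ge n_1$, and choose $a$ with $n_a\le n<n_{a+1}=ah_a$. By \eqref{eq:diagonal}, $Q_{a,n}\ge2Mee^*$, and so
\[
 Q_{a,n}\otimes V_a^n-2D^n\ge Q_{a,n}\otimes(V_a^n-M^{-1}U^n).
\]
For this $a$, the preceding computation therefore also gives $\mu(P_a^n\otimes V_a^n-2D^n)\le2^{-a}\eps_n$. Summing over all terms of \eqref{eq:powers} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $B$, $D$ and $n_1$ from Proposition~\ref{prop:double}. Let $p(z)\coloneqq z^{n_1}(1+z)/2$, $B_1\coloneqq p(B)$ and $D_1\coloneqq p(D)$. The spectra of $B_1$ and $D_1$ lie in $\bbD\cup\{1\}$, and $D_1$ is positive and normal with $1\in\sigma(D_1)$. The operator $B_1^n-2D_1^n$ is a convex combination of operators $B^m-2D^m$ with $m\ge n_1n$. Hence
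\begin{equation}\label{eq:smoothed}
 \mu(B_1^n-2D_1^n)\le\eps_n\qquad(n\ge1).
\end{equation}

On $\C^3$, consider the real matrices
\[
 Q\coloneqq\bigl(\tfrac13\bigr)_{k,l=1}^3,\qquad
 O_\theta\coloneqq\Bigl(\tfrac23\cos\bigl(\theta+\tfrac{2\pi}3(k-l)\bigr)\Bigr)_{k,l=1}^3 .
\]
Here $Q$ is an orthogonal projection and $QO_\theta=O_\theta Q=0$. On $\ker Q$, the matrix $O_\theta$ is unitary with eigenvalues $\ue^{\pm\ui\theta}$. Moreover, $O_\theta^n=O_{n\theta}$ and $2Q+O_\theta\ge0$. Put $T_\theta\coloneqq B_1\otimes Q+D_1\otimes O_\theta$. Then
\[
 T_\theta^n=(B_1^n-2D_1^n)\otimes Q+D_1^n\otimes(2Q+O_{n\theta}),
\]
so $\mu(T_\theta^n)\le\eps_n$ by \eqref{eq:smoothed}. Also, $T_\theta$ is unitarily equivalent to $B_1\oplus\ue^{\ui\theta}D_1\oplus\ue^{-\ui\theta}D_1$.

Choose a sequence $(\ue^{\ui\theta_j})$ that is dense in $\Gamma$, and let $T\coloneqq\bigoplus_jT_{\theta_j}$. Then $\nu(T^n)\le\mu(T^n)\le\eps_n$. Since $D_1$ is normal, $\sigma(T)=\sigma(B_1)\cup\Gamma\sigma(D_1)$. This set lies in $\overline\bbD$ and meets $\bbT$ exactly in $\Gamma$.
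\end{proof}

\appendix

\section{Nilpotent operators that almost dominate the shift}\label{app:nilpotent}

We start from a nilpotent operator whose first powers almost dominate those of the shift. Delay lines then compensate for the negative entries of the remaining powers.

\begin{proof}[Proof of Proposition~\ref{prop:nilpotent}]
Throughout, $h$ is sufficiently large.

\emph{Step 1: The initial operator.} Let $G\coloneqq\ell^2(\Z;\C^2)$ and $\delta\coloneqq2^{1-3h}$. Define $Z_0\in\calL(G)$ by $(Z_0x)_{t+1}\coloneqq A_tx_t$, where
\[
 A_t\coloneqq\begin{pmatrix}1&-\delta\\1&-\delta\end{pmatrix}\ \text{ if }3h\mid t,\qquad
 A_t\coloneqq\begin{pmatrix}1&0\\0&2\end{pmatrix}\ \text{ otherwise}.
\]
Since $A_{3h}A_{3h-1}\cdots A_0=0$, we have $Z_0^{6h}=0$. Let $W$ be obtained from $Z_0$ by replacing $-\delta$ with $\delta$. Then $W^m+Z_0^m\ge0$ for all $m$. Furthermore $W\ge U$, if $\ell^2(\Z)$ is identified with the first components in $G$. From $\norm{Z_0},\norm W\le2$ and $\norm{W-Z_0}\le3\delta$ we get
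\begin{equation}\label{eq:short}
 \mu(Z_0^m-U^m)\le\norm{Z_0^m-W^m}\le3\delta m2^{m-1}\le3h4^{-h}\qquad(1\le m\le h).
\end{equation}

\emph{Step 2: Compensation.} For $a\ge1$, put $K_a\coloneqq2^{20^ah}$ and $\rho_a\coloneqq2^{4\cdot20^a}$. Thus $K_{a+1}=K_a^{20}$ and $\rho_a^h=K_a^4$. Take the corresponding vectors from Lemma~\ref{lem:vectors}. For $1\le a\le7$, let $\Pi_a$ be the projection in $G$ onto the positions $t$ with $\lfloor t/h\rfloor\equiv a\pmod7$. If $h<n<6h$, then $\lfloor(t+n)/h\rfloor-\lfloor t/h\rfloor\in\{1,\dots,6\}$, so $\Pi_aW^n\Pi_a=0$.

For $h<n<6h$ and $1\le a\le7$, attach to $F\coloneqq J\otimes G$ the line
\[
 L_{n,a}\coloneqq L(X_{n,a},Y_a,n,\rho_a),\qquad X_{n,a}\coloneqq\xi_a\otimes W^n\Pi_a,\qquad Y_a\coloneqq\varphi_a^*\otimes\Pi_a .
\]
There are fewer than $35h$ lines. Define
\[
 Z\coloneqq\xi_0\varphi_0^*\otimes Z_0+\sum_{n,a}L_{n,a}.
\]
We have $Y_bX_{n,a}=0$ for all indices: for $b\ne a$ by biorthogonality, and for $b=a$ because $\Pi_aW^n\Pi_a=0$. Also $\varphi_a^*\xi_0=\varphi_0^*\xi_a=0$. So any two distinct summands of $Z$ have product zero, and
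\[
 Z^m=\xi_0\varphi_0^*\otimes Z_0^m+\sum_{n,a}L_{n,a}^m\qquad(m\ge1).
\]
In particular, $Z^{6h}=0$ by Lemma~\ref{lem:lines}(iii).

The remainder of $L_{n,a}$ in Lemma~\ref{lem:lines}(i) has norm at most $\rho_aK_a^{-2}\cdot4K_a2^{6h}\le4\rho_72^{-14h}$. The first summand of $Z$ has norm at most $8$. Hence $\norm Z\le M\coloneqq\rho_7+9$ for large $h$, and $M$ does not depend on $h$.

Lemmas~\ref{lem:vectors} and~\ref{lem:lines}(iii) give
\begin{align*}
 \mu(L_{n,a}^m)&\le K_a^{12}\cdot4\cdot2^{6h}/K_{a+1}\qquad(m\ne n),\\
 \mu(L_{n,a}^n-ee^*\otimes W^n\Pi_a)&\le8\cdot2^{6h}K_a/K_{a+1},\\
 \norm{(\xi_0\varphi_0^*-ee^*)\otimes Z_0^m}&\le8\cdot2^{6h}/K_1 .
\end{align*}
Each right-hand side is at most $8\cdot2^{-14h}$. Put $W_m\coloneqq W^m$ if $h<m<6h$, and $W_m\coloneqq0$ otherwise. Since $\sum_a\Pi_a=I$, we obtain
\[
 \mu\bigl(Z^m-ee^*\otimes(Z_0^m+W_m)\bigr)\le280h\,2^{-14h}\qquad(m\ge1).
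\]
For $m>h$ the operator $Z_0^m+W_m$ is positive, and for $m\le h$ we use \eqref{eq:short}. Relabel the coordinates so that $Z$ acts on $H$, with $e\otimes\ell^2(\Z)$ as the first summand. For large $h$ we then have
\begin{equation}\label{eq:Z}
 \mu(Z^m)\le2^{-h}\quad(m\ge0),\qquad \mu(Z^m-U^m)\le2^{-h}\quad(0\le m\le h),
\end{equation}
where $U^0$ is read as the projection onto $\ell^2(\Z)$.

\emph{Step 3: Slowing down.} On $H^l$, define
\[
 V(x_0,\dots,x_{l-1})\coloneqq M^{1/l}(M^{-1}Zx_{l-1},x_0,\dots,x_{l-2}).
\]
Then $\norm V\le M^{1/l}$ and $V^{6lh}=0$. The operator $V^n$ is a block permutation matrix with blocks $M^{n/l-m}Z^m$, where $m\in\{\lfloor n/l\rfloor,\lceil n/l\rceil\}$. The scalar factors lie between $M^{-1}$ and $M$.

Give the coordinate $t\in\Z$ of the $i$-th copy of $H$ the label $lt+i$, and enumerate the remaining coordinates by $\N$. This identifies $H^l$ with $H$. The $n$-th power of the shift of the new copy of $\ell^2(\Z)$ has the block $U^m$ exactly where $V^n$ has the block $M^{n/l-m}Z^m$. The remaining assertions therefore follow from \eqref{eq:Z}, applied to each block.
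\end{proof}

\section{The semigroup case}\label{app:semigroups}

For positive $C_0$-semigroups, additive cyclicity of the boundary spectrum is the subject of the recent preprint \cite{Boundary}. Arora \cite{Arora} proved it for bounded, uniformly eventually positive semigroups with spectral bound zero. The hypothesis below covers both classes. We write $\mathrm s(A)$ for the spectral bound of a generator $A$ and $R(z,A)$ for its resolvent. The growth bound of the semigroup may exceed $\mathrm s(A)$.

\begin{theorem}\label{thm:semigroup}
Let $A$ generate a $C_0$-semigroup $(T_t)_{t\ge0}$ on a complex Banach lattice, and suppose that $\nu(T_t)=O(\ue^{\omega t})$ for some real $\omega<\mathrm s(A)$. If $\beta\in\R$ and $\mathrm s(A)+\ui\beta\in\sigma(A)$, then $\mathrm s(A)+\ui k\beta\in\sigma(A)$ for all $k\in\Z$.
\end{theorem}

\begin{proof}
After rescaling, $\omega<\mathrm s(A)=0$. Let $x\in E_+$ and $x'\in E'_+$, and put $f(t)\coloneqq\langle x',T_tx\rangle$. Then $f=g+O(\ue^{\omega t})$ with $g\coloneqq(\re f)^+$. The Laplace transform of $f$ equals $\langle x',R(z,A)x\rangle$ for large $\re z$. Hence that of $g$ extends holomorphically to $\re z>0$. By the Pringsheim--Landau theorem \cite[Theorem~1.5.3]{ABHN}, the abscissa of convergence of the Laplace transform of a non-negative function is a singular point if it is finite. The Laplace integral of $f$ therefore converges absolutely for $\re z>0$, and it equals $\langle x',R(z,A)x\rangle$ there.

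Set $S_j\coloneqq R(1+\ui j\beta,A)$. Differentiation and linearity give
\[
 \langle x',S_j^nx\rangle=\int_0^\infty\ue^{-\ui j\beta t}\langle x',T_tx\rangle\,\frac{t^{n-1}\ue^{-t}}{(n-1)!}\,dt\qquad(x\in E,\ x'\in E').
\]
Moreover, $\spr(S_j)=\dist(1+\ui j\beta,\sigma(A))^{-1}\le1$, with equality precisely if $\ui j\beta\in\sigma(A)$. Suppose that $\ui k\beta\notin\sigma(A)$. By Lemma~\ref{lem:average},
\[
 \Delta_\kappa(S_1^n,S_0^n)+\nu(S_0^n)=O\bigl(\norm{S_k^n}+(1-\omega)^{-n}\bigr),
\]
which decays exponentially. Apply Theorem~\ref{thm:domination} with the gauge from Remark~\ref{rem:gauge} for $M_n=\norm{S_0^n}+\norm{S_1^n}$. We obtain $\spr(S_1)<1$, so $\ui\beta\notin\sigma(A)$.
\end{proof}

\begin{remark}
The condition $\nu(T_t)=o(\ue^{\mathrm s(A)t})$ does not suffice, even for bounded generators. In the proof of Theorem~\ref{thm:sharp}, take $\eps_n=1/n$ and
\[
 A\coloneqq(B_1-I)\otimes Q+(D_1-I)\otimes O_0+I\otimes O_{\pi/2}.
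\]
Then $\ue^{tA}=\ue^{t(B_1-I)}\otimes Q+\ue^{t(D_1-I)}\otimes O_t$. By \eqref{eq:smoothed}, $\nu(\ue^{tA})\le\ue^{-t}(1+\sum_{n\ge1}\eps_nt^n/n!)\to0$. However, $\mathrm s(A)=0$, $\ui\in\sigma(A)$ and $2\ui\notin\sigma(A)$.
\end{remark}

\end{document}
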